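\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,bm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ga}{\alpha}
\newcommand{\gd}{\delta}
\newcommand{\gl}{\lambda}
\newcommand{\gL}{\Lambda}
\newcommand{\wti}{\widetilde}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title{Fusion products of Kirillov-Reshetikhin modules:\\
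a short proof of Naoi's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give a short algebraic proof of Naoi's theorem, which expresses a fusion product of
  Kirillov-Reshetikhin modules in terms of Joseph functors.
  The isomorphism is obtained by taking the leading term of one explicit vector.
  The required dimension formula is read off from a single ordinary Demazure module over a
  larger Kac-Moody algebra.
  The argument needs neither Demazure flags nor Beilinson-Drinfeld Grassmannians.
\end{abstract}

\section{Introduction}

Let $\fg$ be a nontwisted affine Lie algebra with index set $I=I_0\sqcup\{0\}$, Borel subalgebra $\fb$,
and underlying simple Lie algebra $\fg_0$.
To a sequence in $I_0\times\Z_{>0}$, the authors of \cite{HKOTY} attached two families of Laurent
polynomials, the one-dimensional sums $X$ and the fermionic forms $M$, and conjectured that they agree.
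Naoi \cite{Na1} proved this for $A_n^{(1)}$ and $D_n^{(1)}$ by showing that both families are computed by
one expression in Demazure operators.
The fermionic forms are the graded multiplicities in a fusion product of Kirillov-Reshetikhin (KR) modules
$KR^{r,\ell}$ for the current algebra $\fg_0[t]$ \cite{DK}, and on this side the expression comes from
the following theorem.
In its statement $*$ is the fusion product and $\cD_w$ is a Joseph functor; the remaining notation is recalled in
Section \ref{S:affine}.

\begin{Thm}[{\cite[Theorem 6.1]{Na1}}]\label{Thm:intro}
  Let $\fg_0$ be of type $ADE$ and $\ell_1\le\cdots\le\ell_p$.
  For any pairwise distinct fusion parameters, there are a constant $C$ and a $\fb$-module isomorphism
  \begin{align*}
    &\C_{\ell_p\gL_0+C\gd}\otimes\big(KR^{r_p,\ell_p}*\cdots*KR^{r_1,\ell_1}\big)\\
    &\ \cong\cD_{t_{w_0(\varpi_{r_p})}}\Big(\C_{(\ell_p-\ell_{p-1})\gL_0}\otimes\cdots\otimes
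    \cD_{t_{w_0(\varpi_{r_2})}}\big(\C_{(\ell_2-\ell_1)\gL_0}\otimes
    \cD_{t_{w_0(\varpi_{r_1})}}\C_{\ell_1\gL_0}\big)\cdots\Big).
  \end{align*}
\end{Thm}

The case $\fg_0=\mathfrak{sl}_2$ is due to Feigin and Loktev \cite{FeL}, and the case $\ell_1=\cdots=\ell_p$ to
Fourier and Littelmann \cite{FoL2}.
We know of two proofs in general.
Naoi introduces a fusion product of $\fb$-modules, and follows it through each diagram automorphism and each
functor $\cD_i$ by a double induction.
He controls dimensions by Joseph's theorem on Demazure flags \cite{Jo2}, which rests on the positivity of
canonical bases.
Dumanski \cite{Du} obtains a more general theorem, valid in all nontwisted types, from a flat family of
convolution varieties of Beilinson-Drinfeld type.
He computes the sections and the higher cohomology on the special fiber by a theorem of Lakshmibai, Littelmann and
Magyar \cite{LLM}, which comes from standard monomial theory for Bott-Samelson varieties.

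Our purpose is to prove Theorem \ref{Thm:intro} without these tools.
Apart from standard Lie theory and the definition of the fusion product, we quote two results:
the classical theorem on an ordinary Demazure module over a symmetrizable Kac-Moody algebra
(Theorem \ref{Thm:Demazure}), and the identification of a \emph{single} KR module with a Demazure module
(Theorem \ref{Thm:KR}).
Both earlier routes to Theorem \ref{Thm:intro} need these two results as well.

Let us describe the argument. Write $J$ for the right hand side of the theorem.
First we add $p$ nodes to the Dynkin diagram.
On a suitable graded piece, the Joseph functor of a new node is just tensoring with a one-dimensional module.
Hence $J$ is a graded piece of an ordinary Demazure module over the larger algebra.
This gives the character of $J$, and shows that $J\cong U(\fg_0[t])u$ for a tensor product $u$ of extremal vectors.
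Next we apply to each factor of $u$ an explicit exponential in $\fh_0\otimes t^{-1}\C[[t^{-1}]]$.
The resulting vector $\hat u$ satisfies the relations of the tensor product of the shifted KR modules,
and its leading term is $u$.
So the fusion product maps onto $J$, and the character formula shows that the dimensions agree.

Both devices have precedents.
Enlarging the Dynkin diagram to study tensor products is the framing or thickening method
\cite{Li,BH,FaL,FH}.
We apply it to Joseph functors, and so recover the part of \cite{LLM} that we need.
The exponential is the creation half of a Frenkel-Kac vertex operator \cite{FK}.
It implements a product of loops $(1-z/t)^{\mu}$, and plays the role of the degeneration in \cite{Du}.
The final dimension count is the computation used in \cite{FoL1} and \cite{Na1}.

The article is arranged as follows.
Section \ref{S:Demazure} treats Joseph functors and contains the enlargement of the diagram.
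Sections \ref{S:affine} and \ref{S:KR} deal with affine Lie algebras, KR modules and fusion products.
In Section \ref{S:main} we state the theorem for all nontwisted types, with the value of $C$,
and in Section \ref{S:XM} we recall its application to $X=M$.
The vector $\hat u$ is prepared in Section \ref{S:deform}, and the proof is completed in Section \ref{S:proof}.

\section{Joseph functors and generalized Demazure modules}\label{S:Demazure}

In this section $\fg$ is any complex symmetrizable Kac-Moody algebra.
We use the usual symbols $\fh\subseteq\fb$, $e_i$, $f_i$, $\ga_i$, $\ga_i^\vee$, $s_i$ $(i\in I)$, and write $W$ for
the Weyl group and $l$ for its length function.
The simple roots, and also the simple coroots, are linearly independent, but we do not require $\dim\fh$ to be
minimal.
This only adds a central direct summand to $\fg$, which does not affect the results quoted below.
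Let $P\supseteq P^+$ be the sets of integral and dominant integral elements of $\fh^*$.

For $\gL\in P^+$, let $V(\gL)$ be the irreducible module of highest weight $\gL$.
For $\xi\in W\gL$, let $u_\xi\in V(\gL)$ be an \emph{extremal vector}, that is, a nonzero vector of weight $\xi$.
The \emph{Demazure modules} are $V_w(\gL)=U(\fb)u_{w\gL}$.
The one-dimensional $\fb$-module of weight $\gl$ is written $\C_\gl$.

Put $\fp_i=\fb\oplus\C f_i$ and $\fs_i=\C e_i\oplus\C\ga_i^\vee\oplus\C f_i$.
Three operations are attached to $i\in I$.
\begin{itemize}
\item The \emph{Joseph functor} $\cD_i$ \cite{Jo1} is left adjoint to restriction from $\fp_i$-modules to
  $\fb$-modules, all modules being finite-dimensional and $\fh$-semisimple.
  We regard $\cD_iM$ as a $\fb$-module again.
\item For a finite-dimensional $\fb$-submodule $N$ of an integrable $\fg$-module, we put
  $F_iN=U(\fp_i)N=\sum_{n\ge0}f_i^nN$. This is again finite-dimensional.
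\item The \emph{Demazure operator} on $\Z[P]$ is $D_if=(f-e^{-\ga_i}s_if)/(1-e^{-\ga_i})$.
\end{itemize}
For $w\in W$ we define $\cD_w$, $F_w$ and $D_w$ by composing along a reduced expression.
It is known that $\cD_w$ and $D_w$ depend only on $w$ \cite[Chapter 8]{Ku}; for $F_w$ any choice will do.

\begin{Lem}\label{Lem:sl2}
  {\normalfont(i)} $\cD_iM$ is the largest finite-dimensional $\fs_i$-module quotient of
  \[ \Ind_iM=U(\fp_i)\otimes_{U(\fb)}M=\bigoplus_{n\ge0}f_i^n\otimes M. \]
  {\normalfont(ii)} If $M$ is the restriction of a $\fp_i$-module, then $\cD_iM\cong M$.
\end{Lem}

\begin{proof}
  (i) The $\fs_i$-module $\Ind_iM$ has a finite filtration by Verma modules, so it has finite length.
  Hence it has a smallest $\fs_i$-submodule $R$ of finite codimension.
  Every element of $\fp_i$ lies in a finite-dimensional $\ad\fs_i$-stable subspace $A\subseteq\fp_i$.
  The action gives an $\fs_i$-linear map $R\to\Hom_\C(A,\Ind_iM/R)$, and this is zero by the minimality of $R$.
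  Thus $R$ is $\fp_i$-stable, and $\Ind_iM/R$ has the universal property of $\cD_iM$.

  (ii) A $\fb$-linear map between finite-dimensional $\fp_i$-modules $M,M'$ is a vector of weight zero in the
  $\fs_i$-module $\Hom_\C(M,M')$, and is killed by $e_i$. So it is killed by $f_i$ too.
  Hence $M$ itself has the universal property.
\end{proof}

\begin{Def}\label{Def:JE}
  Given $\gL^1,\dots,\gL^p\in P^+$ and $w_1,\dots,w_p\in W$, put $J_0=E_0=\C$, $\chi_0=1$, and
  \[ J_k=\cD_{w_k}(\C_{\gL^k}\otimes J_{k-1}),\quad E_k=F_{w_k}(u_{\gL^k}\otimes E_{k-1}),\quad
     \chi_k=D_{w_k}(e^{\gL^k}\chi_{k-1}). \]
  The $\fb$-module $E_k\subseteq V(\gL^k)\otimes\cdots\otimes V(\gL^1)$ is a \emph{generalized Demazure module}
  \cite{LLM}.
\end{Def}

The next lemma is well known; compare \cite[Section 2]{Na3}.

\begin{Lem}\label{Lem:cyclic}
  If $l(w_p\cdots w_1)=\sum_kl(w_k)$, then $E_p=U(\fb)(u_{\xi_p}\otimes\cdots\otimes u_{\xi_1})$,
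  where $\xi_k=w_p\cdots w_k\gL^k$. In particular $F_w(\C u_\gL)=V_w(\gL)$.
\end{Lem}

\begin{proof}
  Let $u=\bigotimes_ju_{\eta_j}$ be a tensor product of extremal vectors.
  For $\gL\in P^+$ we have $u_\gL\otimes U(\fb)u=U(\fb)(u_\gL\otimes u)$.
  Suppose that $n_j=\langle\eta_j,\ga_i^\vee\rangle\ge0$ for all $j$, and put $n=\sum_jn_j$ and
  $u'=\bigotimes_ju_{s_i\eta_j}$.
  Then $f_i^nu\in\C^\times u'$, $e_i^nu'\in\C^\times u$ and $f_iu'=0$, so that
  \[ F_i\big(U(\fb)u\big)=U(\fp_i)u=U(\fp_i)u'=U(\fb)u'. \]
  Apply these two rules while reading the reduced word $w_p\cdots w_1$ from right to left.
  When a letter $s_i$ is reached, each $\eta_j$ is $y\gL^j$ for some $y$ with $l(s_iy)>l(y)$.
  Hence $n_j\ge0$, as needed.
\end{proof}

We quote the following classical theorem, due in this generality to Kumar and Mathieu.

\begin{Thm}[{\cite[8.1.17, 8.1.26, 8.2.9]{Ku}}]\label{Thm:Demazure}
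  For $\gL\in P^+$ and $w\in W$, the $\fb$-modules $\cD_w\C_\gL$ and $V_w(\gL)$ are isomorphic, and their character
  is $D_w(e^\gL)$.
\end{Thm}

\begin{Cor}\label{Cor:word}
  For any $i_1,\dots,i_k\in I$, the $\fb$-modules $\cD_{i_k}\cdots\cD_{i_1}\C_\gL$ and
  $F_{i_k}\cdots F_{i_1}(\C u_\gL)$ are isomorphic, and their character is $D_{i_k}\cdots D_{i_1}(e^\gL)$.
\end{Cor}

\begin{proof}
  If $l(s_iw)>l(w)$, each of $\cD_i,F_i,D_i$ takes $V_w(\gL)$, or its character, to $V_{s_iw}(\gL)$, or its
  character.
  Otherwise $V_w(\gL)=F_iV_{s_iw}(\gL)$ is a $\fp_i$-module with $s_i$-invariant character, and all three operations
  leave it unchanged. Now use induction on $k$.
\end{proof}

The following proposition is essentially contained in \cite{LLM}.
We deduce it directly from Corollary \ref{Cor:word}.

\begin{Prop}\label{Prop:JE}
  In Definition \ref{Def:JE}, we have $J_p\cong E_p$ and $\ch J_p=\chi_p$.
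\end{Prop}

\begin{proof}
  Choose positive integers $b_i$ such that the matrix $(b_i\langle\ga_j,\ga_i^\vee\rangle)_{i,j\in I}$ is symmetric.
  Add new nodes $1',\dots,p'$ to $I$, and put $\fh^\sharp=\fh\oplus\bigoplus_{j=1}^p(\C\ga_{j'}^\vee\oplus\C d_j)$.
  Extend the $\ga_i$ to $\fh^\sharp$, and define linear forms $\ga_{k'}$ and $\Omega$, by the table
  \[ \renewcommand{\arraystretch}{1.2}
    \begin{array}{c|ccc}
      & h\in\fh & \ga_{j'}^\vee & d_j\\ \hline
      \ga_i\ (i\in I) & \langle\ga_i,h\rangle & -b_i\langle\gL^j,\ga_i^\vee\rangle & 0\\
      \ga_{k'} & -\langle\gL^k,h\rangle & 2\gd_{jk} & \gd_{jk}\\
      \Omega & 0 & 1 & 0
    \end{array} \]
  These data realize a generalized Cartan matrix, which is symmetrized by setting $b_{k'}=1$.
  Its Kac-Moody algebra $\fg^\sharp$ contains $\fg$, the $d_j$ commute with $\fg$, and $\Omega$ is dominant integral.
  Working over $\fg^\sharp$, put $J_0^\sharp=\C_\Omega$, $E_0^\sharp=\C u_\Omega\subseteq V(\Omega)$,
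  $\chi_0^\sharp=e^\Omega$, and
  \[ J_k^\sharp=\cD_{w_k}\cD_{k'}J_{k-1}^\sharp,\qquad E_k^\sharp=F_{w_k}F_{k'}E_{k-1}^\sharp,\qquad
     \chi_k^\sharp=D_{w_k}D_{k'}\chi_{k-1}^\sharp. \]
  By Corollary \ref{Cor:word} for $\fg^\sharp$,
  \begin{equation}\label{eq:sharp}
    J_k^\sharp\cong E_k^\sharp\quad\text{and}\quad\ch J_k^\sharp=\chi_k^\sharp.
  \end{equation}

  For the adjoint action of $\fg$ on $\fg^\sharp$, which is integrable, $f_{k'}$ is a highest weight vector of weight
  $\gL^k$.
  So we may identify $V(\gL^k)$ with a $\fg$-submodule of $\fg^\sharp$ in such a way that $u_{\gL^k}=f_{k'}$
  \cite[Corollary 10.4]{Kac}.
  Since $\fg u_\Omega=0$, the map
  \[ \pi_k\colon V(\gL^k)\otimes\cdots\otimes V(\gL^1)\to V(\Omega),\qquad
     x_k\otimes\cdots\otimes x_1\mapsto x_k\cdots x_1u_\Omega, \]
  is $\fg$-linear.

  Let $[\,\cdot\,]_k$ denote the part of a module, or of a character, on which $d_1,\dots,d_k$ take the value $-1$
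  and $d_{k+1},\dots,d_p$ take the value $0$.
  We regard this part as a $\fb$-module, or as an element of $\Z[P]$, by restriction. We claim that
  \begin{equation}\label{eq:piece}
    [J_k^\sharp]_k\cong J_k,\qquad [E_k^\sharp]_k=\pi_k(E_k),\qquad [\chi_k^\sharp]_k=\chi_k.
  \end{equation}
  This is clear for $k=0$. Assume it for $k-1$.

  Each weight of $J_{k-1}^\sharp\cong E_{k-1}^\sharp$ is obtained from $\Omega$ by subtracting simple roots other
  than $\ga_{k'}$.
  It therefore vanishes on $d_k$ and is at least $1$ on $\ga_{k'}^\vee$.
  Hence $e_{k'}$ kills $J_{k-1}^\sharp$, and $\Ind_{k'}J_{k-1}^\sharp$ is a direct sum of Verma modules for
  $\fs_{k'}$ with positive integral highest weights.
  By Lemma \ref{Lem:sl2} (i), the kernel of its projection to $\cD_{k'}J_{k-1}^\sharp$ lies in
  $\bigoplus_{n\ge2}f_{k'}^n\otimes J_{k-1}^\sharp$.
  This gives the first line below:
  \begin{align*}
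    [\cD_{k'}J_{k-1}^\sharp]_k&\cong f_{k'}\otimes[J_{k-1}^\sharp]_{k-1}\cong\C_{\gL^k}\otimes J_{k-1},\\
    [F_{k'}E_{k-1}^\sharp]_k&=f_{k'}[E_{k-1}^\sharp]_{k-1}=\pi_k(u_{\gL^k}\otimes E_{k-1}),\\
    [D_{k'}\chi_{k-1}^\sharp]_k&=e^{\gL^k}[\chi_{k-1}^\sharp]_{k-1}=e^{\gL^k}\chi_{k-1}.
  \end{align*}
  The second line follows from $F_{k'}N=\sum_nf_{k'}^nN$.
  The third follows from $D_{k'}e^\mu=\sum_{n=0}^{a}e^{\mu-n\ga_{k'}}$, where
  $a=\langle\mu,\ga_{k'}^\vee\rangle\ge1$.

  Now let $i\in I$.
  As a $\fp_i$-module, $\Ind_iN=\bigoplus_nf_i^n\otimes N$ is the same whether it is formed over $\fg^\sharp$ or over
  $\fg$. By Lemma \ref{Lem:sl2} (i), so is $\cD_iN$.
  As the $d_j$ commute with $\fg$, we get $[\cD_iN]_k\cong\cD_i[N]_k$.
  Clearly $F_i$ and $D_i$ also commute with $[\,\cdot\,]_k$, and $F_i$ commutes with $\pi_k$.
  Applying $\cD_{w_k}$, $F_{w_k}$ and $D_{w_k}$ to the three lines above proves (\ref{eq:piece}).

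  From (\ref{eq:sharp}) and (\ref{eq:piece}) we obtain $\ch J_p=\chi_p$ and $\dim J_p=\dim\pi_p(E_p)\le\dim E_p$.
  On the other hand, a surjection $M\to N$ induces a surjection $\cD_iM\to F_iN$ by adjunction.
  So $J_p$ maps onto $E_p$, and this map must be an isomorphism.
\end{proof}

\section{Nontwisted affine Lie algebras}\label{S:affine}

From now on $\fg=\fg_0\otimes\C[t,t^{-1}]\oplus\C K\oplus\C d$, where $\fg_0=\fn_0^-\oplus\fh_0\oplus\fn_0^+$ is
simple of any type, $K$ is central, $[d,x\otimes t^a]=ax\otimes t^a$, and
\[ [x\otimes t^a,y\otimes t^b]=[x,y]\otimes t^{a+b}+a\gd_{a,-b}(x,y)K. \]
The invariant form is normalized so that long roots have square length $2$, and we use it to identify $\fh_0$ with
$\fh_0^*$.
As in \cite{Kac}, $\fh^*=\fh_0^*\oplus\C\gL_0\oplus\C\gd$, where $\gL_0$ and $\gd$ are dual to $K$ and $d$.
Let $\Delta_0\supseteq\Delta_0^+$, $e_\ga$, $\varpi_r$ $(r\in I_0)$ and $W_0$ be the roots, positive roots, root
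vectors, fundamental weights and Weyl group of $\fg_0$, and let $w_0\in W_0$ be the longest element.
We put $\fg_0[t]=\fg_0\otimes\C[t]$ and
\[ \fp=\fg_0[t]\oplus\C K\oplus\C d=\fb\oplus\fn_0^-. \]

Let $c_r=2/(\ga_r,\ga_r)$, so that $(c_r\varpi_r,\ga_i)=\gd_{ri}$ for $r,i\in I_0$.
In type $ADE$ all $c_r$ equal $1$.
For $\gl\in L=\bigoplus_r\Z c_r\varpi_r$, the translation $t_\gl$ acts on $\fh^*$ by
\[ t_\gl(\xi)=\xi+\langle\xi,K\rangle\gl-\big((\xi,\gl)+\tfrac12(\gl,\gl)\langle\xi,K\rangle\big)\gd. \]
The extended affine Weyl group is $\wti W=W_0\ltimes\{t_\gl\mid\gl\in L\}=W\rtimes\Sigma$, where $\Sigma$ is the
subgroup permuting the simple roots.
Since $\wti W(P^+)=W(P^+)$, the extremal vector $u_\xi$ is defined for all $\xi\in\wti W(P^+)$.
Put $l(w\tau)=l(w)$ for $w\in W$ and $\tau\in\Sigma$. We have the standard formula
\begin{equation}\label{eq:length}
  l(t_\gl)=\sum_{\ga\in\Delta_0^+}|(\ga,\gl)|.
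\end{equation}

Let $\xi=t_\gl(m\gL_0)=m\big(\gL_0+\gl-\frac12(\gl,\gl)\gd\big)$ with $m\in\Z_{\ge0}$.
Because $\xi$ is extremal, $\xi+s\gd$ is not a weight for $s>0$, and $\xi+\beta$ is not a weight for a real root
$\beta$ with $(\xi,\beta)\ge0$.
Hence for $h\in\fh_0$ and $\ga\in\Delta_0$,
\begin{equation}\label{eq:extremal}
  (h\otimes t^s)u_\xi=0\ \ \text{if } s>0,\qquad (e_\ga\otimes t^s)u_\xi=0\ \ \text{if } s\ge-(\ga,\gl).
\end{equation}

Each $\tau\in\Sigma$ acts on $\fg$ by the automorphism which permutes the Chevalley generators accordingly and is
contragredient to $\tau$ on $\fh$.
Write $\tau_*$ for the pull-back of modules along $\tau^{-1}$, and put $\cD_{w\tau}=\cD_w\tau_*$ and
$D_{w\tau}=D_w\tau$.
(In \cite{Na1}, $\tau(d)$ differs from ours by a multiple of $K$.
Since $K$ acts by a scalar at each stage of the construction, this changes only the constant $C$ in
Theorem \ref{Thm:intro}.)

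\begin{Lem}\label{Lem:affine}
  Let $\gL^1,\dots,\gL^p\in P^+$ and $x_1,\dots,x_p\in\wti W$, with $l(x_p\cdots x_1)=\sum_kl(x_k)$.
  Put $\xi_k=x_p\cdots x_k\gL^k$. Then
  \[ \cD_{x_p}\big(\C_{\gL^p}\otimes\cdots\otimes\cD_{x_1}\C_{\gL^1}\big)\cong
     U(\fb)(u_{\xi_p}\otimes\cdots\otimes u_{\xi_1}), \]
  and this module has character $D_{x_p}\big(e^{\gL^p}\cdots D_{x_1}(e^{\gL^1})\big)$.
\end{Lem}

\begin{proof}
  Transport of structure gives $\tau_*\cD_x\cong\cD_{\tau x}$ and
  $\tau_*(\C_\gL\otimes M)\cong\C_{\tau\gL}\otimes\tau_*M$, and likewise for the operators on $\Z[P]$.
  Put $\tau_{p+1}=1$, and define $w_k\in W$ and $\tau_k\in\Sigma$ by $\tau_{k+1}x_k=w_k\tau_k$.
  Moving all diagram automorphisms to the right turns the left hand side and the stated character into $J_p$ and
  $\chi_p$ for the data $(\tau_k\gL^k,w_k)$.
  Since $l(w_k)=l(x_k)$ and $x_p\cdots x_k=w_p\cdots w_k\tau_k$, Proposition \ref{Prop:JE} and
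  Lemma \ref{Lem:cyclic} apply.
\end{proof}

\section{Kirillov-Reshetikhin modules and fusion products}\label{S:KR}

\begin{Def}[\cite{CM}]\label{Def:KR}
  For $r\in I_0$ and $\ell\in\Z_{>0}$, the \emph{KR module} $KR^{r,\ell}$ is the $\fg_0[t]$-module with a generator
  $v$ and the relations
  \[ \fn_0^+[t]v=0,\quad (h\otimes g)v=g(0)(\ell\varpi_r,h)v,\quad (f_r\otimes t)v=0,\quad f_i^{\ell\gd_{ir}+1}v=0 \]
  for $h\in\fh_0$, $g\in\C[t]$ and $i\in I_0$.
\end{Def}

The second result we quote is the following. We use only the equality of $\fh_0$-characters that it implies.

\begin{Thm}[{\cite[Theorem 4]{FoL2}}]\label{Thm:KR}
  As a $\fg_0[t]$-module, $KR^{r,c_r\ell}$ is isomorphic to the Demazure module $U(\fb)u_\xi$ with
  $\xi=t_{w_0(c_r\varpi_r)}(\ell\gL_0)$.
\end{Thm}

For the rest of the article fix $r_j\in I_0$, $\ell_j\in\Z_{>0}$ and pairwise distinct $z_j\in\C$ for $1\le j\le p$.
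Put
\[ \mu_j=c_{r_j}\varpi_{r_j},\qquad M^j=KR^{r_j,c_{r_j}\ell_j}, \]
and let $v_j$ be the generator of $M^j$, whose weight is $\ell_j\mu_j$.
Let $M^j_z$ be the pull-back of $M^j$ along the automorphism
$\varphi_z\colon x\otimes g(t)\mapsto x\otimes g(t+z)$ of $\fg_0[t]$.
The $\fg_0[t]$-module $M^p_{z_p}\otimes\cdots\otimes M^1_{z_1}$ is generated by $v=v_p\otimes\cdots\otimes v_1$
\cite[Proposition 1.4]{FeL}.
Write $U(\fg_0[t])=\bigoplus_{s\ge0}U^s$ for the grading by the degree in $t$, and
$U^{\le s}=\bigoplus_{a\le s}U^a$.

\begin{Def}[\cite{FeL}]
  The \emph{fusion product} is
  \[ M^p*\cdots*M^1=\bigoplus_{s\ge0}U^{\le s}v\big/U^{\le s-1}v. \]
  It is a $\fp$-module, with $K$ acting by $0$ and $d$ acting by $s$ on the $s$-th summand.
\end{Def}

The fusion product is generated over $\fg_0[t]$ by the class $\bar v$ of $v$, and its dimension is
$\prod_j\dim M^j$.
The next lemma is the usual application of the Chinese remainder theorem.

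\begin{Lem}\label{Lem:relations}
  Let $y$ be a vector in a $\fg_0[t]$-module.
  Suppose that for all $\ga\in\Delta_0^+$, $h\in\fh_0$, $g\in\C[t]$ and $i\in I_0$:
  \begin{itemize}
  \item[\normalfont(a)] $(e_\ga\otimes g)y=0$;
  \item[\normalfont(b)] $(h\otimes g)y=\sum_j\ell_j(\mu_j,h)g(z_j)\,y$;
  \item[\normalfont(c)] $(e_{-\ga}\otimes g)y=0$ if $\prod_j(t-z_j)^{(\ga,\mu_j)}$ divides $g$;
  \item[\normalfont(d)] $f_i^ny=0$ for some $n$.
  \end{itemize}
  Then there is a $\fg_0[t]$-linear map from $M^p_{z_p}\otimes\cdots\otimes M^1_{z_1}$ which sends $v$ to $y$.
\end{Lem}

\begin{proof}
  Take $N\ge\max_{\ga,j}(\ga,\mu_j)$.
  By (a)--(c), the ideal $\fg_0\otimes\prod_j(t-z_j)^N\C[t]$ kills $y$, and hence kills $Y=U(\fg_0[t])y$.
  Choose $\varepsilon_j\in\C[t]$ with $\varepsilon_j\equiv\gd_{jk}$ modulo $(t-z_k)^N$ for all $k$. Then
  \[ \rho_j\big(x\otimes g(t)\big)=x\otimes g(t-z_j)\varepsilon_j(t) \]
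  defines commuting representations $\rho_1,\dots,\rho_p$ of $\fg_0[t]$ on $Y$, and the original action is
  $\sum_j\rho_j\circ\varphi_{z_j}$.

  We check that $y$ satisfies the defining relations of $M^j$ with respect to $\rho_j$.
  The first two follow from (a) and (b).
  The third follows from (c), because $(t-z_j)\varepsilon_j$ vanishes at every $z_k$ and $(\ga_{r_j},\mu_k)\le1$.
  For the last, expand $0=f_i^ny=\big(\sum_k\rho_k(f_i)\big)^ny$ by the multinomial theorem.
  The terms lie in distinct joint eigenspaces of the $\rho_k(\ga_i^\vee)$, so each of them is zero.
  Thus $\rho_j(f_i)^ny=0$, and by $\mathfrak{sl}_2$-theory $n$ may be replaced by
  $\langle\ell_j\mu_j,\ga_i^\vee\rangle+1$.

  Hence $X_pv_p\otimes\cdots\otimes X_1v_1\mapsto\rho_p(X_p)\cdots\rho_1(X_1)y$, for $X_j\in U(\fg_0[t])$, is well
  defined. This is the required map.
\end{proof}

\section{Statement of the main theorem}\label{S:main}

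We keep the notation of Section \ref{S:KR} and assume from now on that $\ell_1\le\cdots\le\ell_p$.
Put $\ell_0=0$ and
\[ m_k=\ell_k-\ell_{k-1},\qquad x_k=t_{w_0(\mu_k)},\qquad
   C=-\frac12\sum_{j,k=1}^p\min(\ell_j,\ell_k)\,(\mu_j,\mu_k). \]

\begin{Thm}\label{Thm:main}
  For every simple $\fg_0$ and all pairwise distinct $z_1,\dots,z_p$, the $\fb$-module
  $\C_{\ell_p\gL_0+C\gd}\otimes(M^p*\cdots*M^1)$ is isomorphic to
  \[ J=\cD_{x_p}\Big(\C_{m_p\gL_0}\otimes\cdots\otimes
     \cD_{x_2}\big(\C_{m_2\gL_0}\otimes\cD_{x_1}\C_{m_1\gL_0}\big)\cdots\Big). \]
\end{Thm}

In type $ADE$ this is Theorem \ref{Thm:intro}.
The extension to the other types was predicted in the last remark of \cite{Na1}, and can also be obtained from
\cite{Du} and \cite{LLM}.
We prove the theorem in Section \ref{S:proof}.

The weights $w_0(\mu_k)$ are all antidominant, so (\ref{eq:length}) gives $l(x_p\cdots x_1)=\sum_kl(x_k)$.
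Also $m_k\gL_0\in P^+$.
Hence Lemma \ref{Lem:affine} applies to $J$, and in particular
\begin{equation}\label{eq:chJ}
  \ch J=D_{x_p}\Big(e^{m_p\gL_0}\cdots D_{x_2}\big(e^{m_2\gL_0}D_{x_1}(e^{m_1\gL_0})\big)\cdots\Big).
\end{equation}
The theorem therefore has the following consequence.

\begin{Cor}\label{Cor:character}
  The right hand side of {\normalfont(\ref{eq:chJ})} equals $e^{\ell_p\gL_0+C\gd}\ch(M^p*\cdots*M^1)$.
\end{Cor}

\section{Application to the $X=M$ conjecture}\label{S:XM}

We recall Naoi's application of the corollary \cite[Section 7]{Na1}. Nothing here is used later.
Let $\fg$ be of type $A_n^{(1)}$ or $D_n^{(1)}$, and put $q=e^{-\gd}$.
Let $\bm\nu=((r_1,\ell_1),\dots,(r_p,\ell_p))$, and let $B$ be the corresponding tensor product of KR crystals.
Write $V_{\fg_0}(\mu)$ for the irreducible $\fg_0$-module of highest weight $\mu$.
By \cite{DK} (see also \cite{Ke}),
\[ \ch(M^p*\cdots*M^1)=\sum_\mu M(\bm\nu,\mu,q)\ch V_{\fg_0}(\mu). \]
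By \cite[Corollary 7.3]{Na2}, the right hand side of (\ref{eq:chJ}) equals
$e^{\ell_p\gL_0}\sum_\mu X(B,\mu,q)\ch V_{\fg_0}(\mu)$ times a power of $q$.
So Corollary \ref{Cor:character} gives
\[ q^{-a}X(B,\mu,q)=M(\bm\nu,\mu,q) \]
with $a$ independent of $\mu$.
Taking $\mu=\sum_j\ell_j\varpi_{r_j}$ shows that $a$ is the energy of the unique element of $B$ of that weight.

\section{Deformed extremal vectors}\label{S:deform}

Let $V$ be a tensor product of modules $V(\gL)$ with $\gL\in P^+$.
We call the eigenvalues of $d$ on $V$ \emph{degrees}. They lie in a set of the form $a-\Z_{\ge0}$.
Let $\widehat V$ be the direct product of the eigenspaces of $d$.
For $x\in\fg_0$ and $g\in\C((t^{-1}))$, the operator $x\otimes g$ is defined on $\widehat V$, since only finitely
many terms contribute to each degree.

For $1\le k\le p$, put $\gl_k=\mu_k+\cdots+\mu_p$.
Let $u_k$ be the extremal vector of weight $t_{\gl_k}(m_k\gL_0)$, and $V_k$ the irreducible module containing it.
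Define
\[ H_k=-\sum_{j\ge k}\mu_j\otimes\log(1-z_jt^{-1})=\sum_{j\ge k}\sum_{s\ge1}\frac{z_j^s}{s}\,\mu_j\otimes t^{-s},
   \qquad \hat u_k=\exp(H_k)u_k\in\widehat V_k. \]
Every term of $H_k$ lowers the degree.
So $\exp(\pm H_k)$ are defined on $\widehat V_k$, and $\hat u_k=u_k+(\text{terms of lower degree})$.

\begin{Lem}\label{Lem:deform}
  Let $h\in\fh_0$, $\ga\in\Delta_0$ and $g\in\C[t]$.\\
  {\normalfont(i)} $(h\otimes g)\hat u_k=m_k\sum_{j\ge k}(\mu_j,h)g(z_j)\,\hat u_k$.\\
  {\normalfont(ii)} If $g\prod_{j\ge k}(t-z_j)^{(\ga,\mu_j)}$ is a polynomial, then $(e_\ga\otimes g)\hat u_k=0$.
\end{Lem}

\begin{proof}
  Write $H=H_k$, and let $j$ run from $k$ to $p$. We use the expansion
  \[ \exp(-H)X\exp(H)=X+[X,H]+\tfrac12[[X,H],H]+\cdots. \]
  (i) For $g=1$ this holds because $u_k$ has $\fh_0$-weight $m_k\gl_k$ and $H$ commutes with $\fh_0$.
  For $s\ge1$, the commutator $[h\otimes t^s,H]$ acts as the scalar $m_k\sum_j(\mu_j,h)z_j^s$, and $h\otimes t^s$
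  kills $u_k$ by (\ref{eq:extremal}). This gives the case $g=t^s$.

  (ii) For every $g'\in\C((t^{-1}))$ we have
  $[e_\ga\otimes g',H]=e_\ga\otimes g'\sum_j(\ga,\mu_j)\log(1-z_jt^{-1})$. Hence
  \begin{align*}
    \exp(-H)(e_\ga\otimes g)\exp(H)&=e_\ga\otimes g\prod_j(1-z_jt^{-1})^{(\ga,\mu_j)}\\
    &=e_\ga\otimes t^{-(\ga,\gl_k)}\,g\prod_j(t-z_j)^{(\ga,\mu_j)}.
  \end{align*}
  By assumption this lies in $e_\ga\otimes t^{-(\ga,\gl_k)}\C[t]$, so it kills $u_k$ by (\ref{eq:extremal}).
\end{proof}

\section{Proof of the main theorem}\label{S:proof}

Put $V=V_p\otimes\cdots\otimes V_1$ and $u=u_p\otimes\cdots\otimes u_1\in V$.
The theorem will follow from two propositions.

\begin{Prop}\label{Prop:J}
  We have $J\cong U(\fg_0[t])u$ as $\fb$-modules, and $\dim J=\prod_j\dim M^j$.
\end{Prop}

\begin{Prop}\label{Prop:onto}
  There is a $\fg_0[t]$-linear surjection $M^p*\cdots*M^1\to U(\fg_0[t])u$ which sends $\bar v$ to $u$.
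\end{Prop}

\begin{proof}[Proof of Proposition \ref{Prop:J}]
  By Lemma \ref{Lem:affine}, $J\cong U(\fb)u^-$, where $u^-$ is the tensor product of the extremal vectors of weights
  $x_p\cdots x_k(m_k\gL_0)=w_0t_{\gl_k}(m_k\gL_0)$.
  Up to a scalar, $u^-$ is the image of $u$ under a lift of $w_0$, so $U(\fg_0)u^-=U(\fg_0)u$.
  Moreover $\fn_0^-u^-=0$ by (\ref{eq:extremal}).
  Hence $U(\fb)u^-=U(\fp)u^-=U(\fg_0[t])u$.

  For the dimension, we compute (\ref{eq:chJ}) in $\Z[P/\C\gd]$, to which the operators $D_x$ descend.
  Let $\psi_j$ be the $\fh_0$-character of $M^j$, viewed as an element of this ring supported in level zero.
  It is $W_0$-invariant, and translations fix level zero weights modulo $\gd$.
  So $\psi_j$ is $\wti W$-invariant, and multiplication by $\psi_j$ commutes with every $D_x$.
  Theorem \ref{Thm:KR} and the case $p=1$ of Lemma \ref{Lem:affine} give
  $D_{x_k}(e^{\ell_k\gL_0})=e^{\ell_k\gL_0}\psi_k$. Therefore
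  \[ D_{x_k}\big(e^{m_k\gL_0}\cdot e^{\ell_{k-1}\gL_0}\psi_{k-1}\cdots\psi_1\big)
     =e^{\ell_k\gL_0}\psi_k\psi_{k-1}\cdots\psi_1. \]
  By induction on $k$, the image of $\ch J$ is $e^{\ell_p\gL_0}\psi_p\cdots\psi_1$, which gives the dimension.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:onto}]
  Let $\hat u\in\widehat V$ be the image of $\hat u_p\otimes\cdots\otimes\hat u_1$ under the natural $\fg$-linear map
  $\widehat V_p\otimes\cdots\otimes\widehat V_1\to\widehat V$. Then
  \[ \hat u=u+(\text{terms of lower degree}). \]
  We verify the conditions of Lemma \ref{Lem:relations} for $y=\hat u$.
  Since $(\ga,\mu_j)\ge0$ for $\ga\in\Delta_0^+$, the operators in (a) and (c) kill every factor $\hat u_k$ by
  Lemma \ref{Lem:deform} (ii).
  Condition (b) follows by summing Lemma \ref{Lem:deform} (i) over $k$, because $\sum_{k\le j}m_k=\ell_j$.
  By (a) and (b), each homogeneous component of $\hat u$ is killed by $\fn_0^+$ and has $\fh_0$-weight
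  $\gl=\sum_j\ell_j\mu_j$.
  As $V$ is integrable, all these components are killed by $f_i^{\langle\gl,\ga_i^\vee\rangle+1}$, and (d) holds.
  Hence every element of $U(\fg_0[t])$ which kills $v$ also kills $\hat u$.

  Now let $X\in U^s$ satisfy $X\bar v=0$. This means that $(X-X')v=0$ for some $X'\in U^{\le s-1}$.
  Then $(X-X')\hat u=0$.
  The component of this vector in degree $s+\deg u$ is $Xu$, so $Xu=0$.
  The annihilator of $\bar v$ is a graded left ideal, so all of it kills $u$. This proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:main}]
  By Proposition \ref{Prop:J}, the two sides of the surjection in Proposition \ref{Prop:onto} have the same
  dimension, so it is bijective.
  The $\fh$-weight of $\bar v$ is $\sum_j\ell_j\mu_j$, and that of $u$ is
  \[ \sum_km_k\big(\gL_0+\gl_k-\tfrac12(\gl_k,\gl_k)\gd\big)=\ell_p\gL_0+\sum_j\ell_j\mu_j+C\gd. \]
  Hence, after the source is tensored with $\C_{\ell_p\gL_0+C\gd}$, the bijection commutes with $K$ and $d$ as well.
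  It is then an isomorphism of $\fb$-modules onto $U(\fg_0[t])u\cong J$.
\end{proof}

\begin{Rem}
  The inequalities $\ell_1\le\cdots\le\ell_p$ serve only to make the weights $m_k\gL_0$ dominant.
  The parameters $z_j$ occur only in the lower terms of $\hat u$, which explains why the fusion product is
  independent of them.
\end{Rem}

\end{document}
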